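\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Tm}{\mathfrak{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rem}[1]{\noindent\textit{Remark:} #1\medskip}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}

\title{\textsc{The index of B\"ohm's Einstein metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every doubly warped Einstein metric on $S^{k+1}\times S^l$ or $S^{k+l+1}$ ($k,l\geqslant2$), other than the round and product metrics, has a negative Lichnerowicz eigenvalue on transverse-traceless tensors. This settles the conjecture of Gibbons, Hartnoll and Pope on B\"ohm metrics. For $k+l\leqslant8$, we show that all negative modes are invariant and that their number is at most the number $N$ of critical points of the ratio of the warping functions. Far enough along a B\"ohm sequence, it equals $N-1$ or $N$, and it equals $N-1$ in dimensions 8 and 9.
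\end{abstract}

\section{Introduction}

In 1998, B\"ohm \cite{bohm} found infinite sequences of solutions to the Einstein equation
$$\Ric(g)=\Lambda g$$
on $S^{k+1}\times S^l$ and $S^{k+l+1}$, for $k,l\geqslant2$ and $k+l\leqslant8$. They are doubly warped products $dt^2+f(t)^2g^k+h(t)^2g^l$, invariant under $G=SO(k+1)\times SO(l+1)$. Metrics of the same form have since been found in dimensions 10 to 13 \cite{NW,BH,wang,huang}.

The stability of an Einstein metric is decided by the Lichnerowicz Laplacian $\Delta_L$ on transverse-traceless (TT) tensors. Its eigenvalues below $2\Lambda$ give the unstable directions of the Einstein--Hilbert action, and their number is the \textit{coindex}. The number of negative eigenvalues is the \textit{index} $\nu$. In dimensions 5 to 9, a single negative eigenvalue destabilises the generalised Schwarzschild--Tangherlini black hole with horizon $g$ \cite{GH}.

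Gibbons, Hartnoll and Pope \cite{GHP} conjectured that every B\"ohm metric has a negative mode. They proved this on $S^3\times S^2$ and $S^3\times S^3$ and gave numerical evidence on $S^5$. Batat, Hall and Murphy \cite{BHM} extended the black hole instability to all Einstein warped products with base of dimension 3 and fibre of dimension 2 or 3. Verger \cite{verger} proved that $\nu\to+\infty$ along each B\"ohm sequence. His argument gives no rate, and it leaves the conjecture open for an unspecified finite set of metrics. More recently, Delay \cite{delay} studied the simplicity of the invariant eigenvalues on $S^3\times S^2$ and found the asymptotics of the lowest one.

Two questions remain: are there exceptions to the conjecture, and what is the value of the index? We call $g$ \textit{standard} if it is round or a Riemannian product of round spheres.

\begin{theoA}
For all $k,l\geqslant2$, every non-standard doubly warped Einstein metric on $S^{k+1}\times S^l$ or $S^{k+l+1}$ has index $\nu\geqslant1$.
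\end{theoA}

This proves the conjecture, with no restriction on the dimension. The standard metrics must be excluded, since $\Delta_L\geqslant 0$ for them. For the second question, let $N$ be the number of critical points of $f/h$ between the singular orbits. It is $0$ for the round metric, $1$ for the product metric, and it tends to infinity along B\"ohm's sequences.

\begin{theoB}
Let $k+l\leqslant8$. For every metric as in Theorem A, all negative modes are $G$-invariant and
$$\max(1,N-12)\leqslant\nu\leqslant N.$$
Along a sequence $(g_i)$ of B\"ohm metrics, for all large $i$,
$$\nu_i\in\{N_i-1,N_i\},\qquad\text{and}\qquad \nu_i=N_i-1\ \text{ if }k+l\in\{7,8\}.$$
\end{theoB}

Theorem A comes from one explicit test tensor, whose entries are components of the Weyl tensor. For Theorem B, we first show that exactly $N$ invariant eigenvalues lie below $\dim M$. We then exclude non-invariant negative modes, using two curvature inequalities that hold for all these metrics. Finally, a Pr\"ufer angle counts the invariant eigenvalues between $0$ and $\dim M$.

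Sections \ref{secMetrics} and \ref{secLich} collect what we need about the metrics and the operator, and Section \ref{secMain} states the results in full. Theorem A is proved in Section \ref{secWeyl}. The three steps towards Theorem B occupy Sections \ref{secCount}, \ref{secNoninv} and \ref{secCone}. Some calculations are deferred to Appendix \ref{app}.

\section{Doubly warped Einstein metrics}\label{secMetrics}

Let $k,l\geqslant2$, $n=k+l$ and $d=n+1$. Throughout, $M$ is $S^{k+1}\times S^l$ or $S^{k+l+1}$, and
$$g=dt^2+f(t)^2g^k+h(t)^2g^l,\qquad t\in[0,\Tm],$$
is a smooth Einstein metric on $M$ with $\Lambda=n$. Here $g^k,g^l$ are the unit round metrics. At each end of the interval, one of $f,h$ is an odd function of the distance to that end, with slope $1$, and the other is even and positive. We take $f(0)=0$. Our arguments apply to ends of either type, so we may exchange the two spheres. When studying one end, we place it at $t=0$.

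We set
$$x=\frac{f'}f,\quad y=\frac{h'}h,\quad z=x-y,\quad H=kx+ly,\quad \rho^n=f^kh^l,\quad \kappa=\frac Hn=\frac{\rho'}{\rho},\quad \eps=\frac{kl}{n^2}.$$
The Einstein equations read
\begin{equation}\label{ein}
x'+Hx=\frac{k-1}{f^2}-n,\qquad y'+Hy=\frac{l-1}{h^2}-n,\qquad \kappa'=-1-\kappa^2-\eps z^2 .
\end{equation}
The integer $N$ is the number of zeros of $z$ in $(0,\Tm)$. About B\"ohm's sequences, we only use the following.

\begin{theo}[\cite{bohm}; \cite{verger}, Proposition 2.3 and Theorem 4.1]\label{conv}
Along a sequence of B\"ohm metrics, $\Tm_i\to\pi$ and
$$(f_i,h_i)\longrightarrow\left(\sqrt{\tfrac{k-1}{n-1}}\sin t,\ \sqrt{\tfrac{l-1}{n-1}}\sin t\right)$$
with all derivatives, uniformly on compact subsets of $(0,\pi)$.
\end{theo}

The Weyl tensor of $g$ is described by the two functions
$$p=xy-\frac{f''}f,\qquad q=xy-\frac{h''}h.$$
They are smooth and even at the ends, with $q=0$ where $f=0$ and $p=0$ where $h=0$. The last equation in (\ref{ein}) says that $kp+lq=n(1+xy)$. We also set
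$$E=1+xy,\quad s=\frac{q-p}n,\quad U=E+s=\frac{(k-1)p+(l+1)q}n,\quad V=E-s=\frac{(k+1)p+(l-1)q}n,$$
so that $q=E+ks$ and $p=E-ls$. The sectional curvatures of the planes of type $(\partial_t,S^k)$, $(\partial_t,S^l)$, $(S^k,S^l)$, $(S^k,S^k)$, $(S^l,S^l)$ are, in this order,
\begin{equation}\label{sec}
p-xy,\qquad q-xy,\qquad -xy,\qquad 1+W_1:=\frac{1-f'^2}{f^2},\qquad 1+W_2:=\frac{1-h'^2}{h^2}.
\end{equation}

\begin{lem}
We have $(k-1)W_1=(l+1)E-p=lU$ and $(l-1)W_2=kV$. Moreover,
\begin{gather}
q'=-(k+1)xq+(k-1)yp,\qquad p'=(l-1)xq-(l+1)yp,\label{bianchi}\\
E'=-xq-yp,\qquad s'=yp-xq=-Hs-zE,\label{Es}\\
-U''-HU'=2nxyU-2pq-4x^2q,\label{lapU}\\
(f^{k-2}h^{l-2}s')'=4f^{k-2}h^{l-2}(x^2q-y^2p).\label{s2}
\end{gather}
\end{lem}

\begin{proof}
By definition, $x'=xy-x^2-p$ and $y'=xy-y^2-q$. Inserting this in (\ref{ein}) gives $W_1$ and $W_2$. Then $W_1'=-2x(W_1+E-p)=-\frac{2l}{k-1}xq$. Hence $U'=-2xq$ and, symmetrically, $V'=-2yp$. This gives (\ref{bianchi}) and (\ref{Es}). It follows that
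$$(xq)'+Hxq=nxyU-pq-2x^2q,\qquad (yp)'+Hyp=nxyV-pq-2y^2p.$$
The first identity is (\ref{lapU}). Their difference is $s''+Hs'=2(x+y)s'+4(x^2q-y^2p)$, which is (\ref{s2}).
\end{proof}

\begin{prop}[Curvature inequalities]\label{sign}
Let $g$ be non-standard.
\begin{enumerate}
\item We have $p\geqslant0$ and $q\geqslant0$, and $p,q$ have no common zero in $(0,\Tm)$.
\item Let $\eta=y$ or $\eta=\frac{ff'+hh'}{f^2+h^2}$. Then $\eta'<0$ at each zero of $\eta$ in $(0,\Tm)$, so there is at most one such zero. At an end where $f$ vanishes, $\eta$ has a simple zero.
\end{enumerate}
\end{prop}

\begin{proof}
1. The system (\ref{bianchi}) is linear. A common zero would therefore give $p\equiv q\equiv0$, and $g$ would be round.

We next show that $E\geqslant0$. Let $(t_1,t_2)$ be a component of $\{E<0\}$ in $(0,\Tm)$. On it $xy<-1$, and we may assume $x>0>y$. By (\ref{Es}), $\rho^ns$ is strictly increasing there. At an interior zero of $E$ we have $E'=(ly-kx)s$, and at an end $\rho=0$. Hence $\rho^ns\geqslant0$ at $t_1$ and $\rho^ns\leqslant0$ at $t_2$, a contradiction.

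Now let $(t_1,t_2)$ be a component of $\{q<0\}$. On it $p>0$, because $E\geqslant0$. By (\ref{s2}), $f^{k-2}h^{l-2}s'$ is strictly decreasing there. At an interior zero of $q$ we have $q'=(k-1)s'$, and at an end $s'=0$. Hence $s'(t_1)\leqslant0\leqslant s'(t_2)$, again a contradiction. So $q\geqslant0$, and $p\geqslant0$ by symmetry.

2. The pair $(y,q)$ solves the linear system formed by $y'=zy-q$ and the first equation of (\ref{bianchi}). As $g$ is not the product metric, $y$ and $q$ have no common interior zero. So $y'=-q<0$ where $y=0$. The second choice of $\eta$ is a positive multiple of $f'/h+h'/f$, whose derivative is $-\frac fhp-\frac hfq<0$.

For the last claim, it suffices to show $y'(0)>0$. If $y'(0)<0$, then $(f^{k+1}q)'=(k-1)f^{k+1}yp<0$ wherever $p>0$ near $0$. Since $p,q\geqslant0$, this forces $p=q=0$ near $0$, which is excluded. If $y'(0)=0$, then (\ref{ein}) shows that $w=\ln(h/h(0))$ solves $(\rho^nw')'=n\rho^n(e^{-2w}-1)$. So $|w'(t)|\leqslant Ct\sup_{[0,t]}|w|$ for small $t$. Then $y=q=0$ near $0$, which is also excluded.
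\end{proof}

\section{The Lichnerowicz Laplacian and the index}\label{secLich}

We write $\int$ for integration over $M$ against $dV_g$, and $\Delta$ for the non-negative Laplacian. On symmetric $2$-tensors,
$$\Delta_L=\nabla^*\nabla+\mathfrak R,\qquad \mathfrak R=2n-2\mathring R,\qquad Q(T)=\int\langle\Delta_LT,T\rangle .$$

\begin{defi}
The index $\nu$ (respectively, the coindex) of $g$ is the number of eigenvalues of $\Delta_L$ on TT tensors below $0$ (respectively, below $2n$), counted with multiplicity.
\end{defi}

On an Einstein manifold, $\Delta_L$ commutes with the trace, the divergence, the Hessian and the map $\varphi\mapsto\varphi g$, where functions and $1$-forms carry the Hodge Laplacian \cite{lich}. Consequently, test tensors need not be transverse. For negative eigenvalues, this observation is used in \cite{delay}.

\begin{lem}\label{TT}
If $g$ is not round, every traceless eigentensor of $\Delta_L$ with eigenvalue $\mu\leqslant d$ is TT.
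\end{lem}

\begin{proof}
Its divergence lies in the $\mu$-eigenspace of the Hodge Laplacian. On exact $1$-forms, the spectrum of this operator lies strictly above $d$, by the Lichnerowicz--Obata theorem \cite{obata}. On co-closed $1$-forms, it lies in $[2n,+\infty)$, by the Bochner formula.
\end{proof}

A $G$-invariant tensor has the form $T=a\,dt^2+\phi f^2g^k+\psi h^2g^l$, with $a,\phi,\psi$ functions of $t$. It is smooth when these functions are smooth and even at the ends, with $a=\phi$ where $f=0$ and $a=\psi$ where $h=0$.

\begin{theo}[\cite{verger}, Theorem 3.5 and Appendix A]\label{formula}
The three components of $\Delta_LT$ are
\begin{align*}
&-a''-Ha'-2kx'(a-\phi)-2ly'(a-\psi),\\
&-\phi''-H\phi'+2x'(a-\phi)-2lxy(\phi-\psi),\\
&-\psi''-H\psi'+2y'(a-\psi)+2kxy(\phi-\psi).
\end{align*}
The tensor $T$ is transverse if and only if $a'+kx(a-\phi)+ly(a-\psi)=0$.
\end{theo}

\rem{The formula is stated in \cite{verger} for TT tensors, but the computation there does not use this hypothesis.}

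Since $k,l\geqslant2$, a term with a simple pole at the ends gives no boundary contribution when we integrate by parts in $t$. In particular, let $w(t)$ be positive on $(0,\Tm)$, with $w'/w$ bounded by a simple pole at each end. For $\varphi$ smooth in $t\in[0,\Tm]$, we have the Hardy identity
\begin{equation}\label{hardy}
\int\varphi'^2-\frac{\Delta w}w\varphi^2=\int\Big(\varphi'-\frac{w'}w\varphi\Big)^2\geqslant0 .
\end{equation}

\section{Main results}\label{secMain}

From now on, $g$ is non-standard. The first two results hold for all $k,l\geqslant2$.

\begin{theo}\label{thmNeg}
$\Delta_L$ has a negative eigenvalue on $G$-invariant TT tensors.
\end{theo}

\begin{theo}\label{thmCount}
On $G$-invariant TT tensors, $\Delta_L$ has exactly $N$ eigenvalues $\mu_1\leqslant\dots\leqslant\mu_N$ in $(-\infty,d]$, and $\mu_N<d$. In particular, the coindex of $g$ is at least $N$.
\end{theo}

The next two concern B\"ohm's range of dimensions.

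\begin{theo}\label{thmInv}
If $n\leqslant8$, every TT eigentensor of $\Delta_L$ with negative eigenvalue is $G$-invariant.
\end{theo}

\begin{theo}\label{thmIndex}
Let $n\leqslant8$.
\begin{enumerate}
\item We have $N-12\leqslant\nu\leqslant N$. If $n=4$, then $N-1\leqslant\nu\leqslant N$.
\item Along a sequence of B\"ohm metrics, $N_i\to+\infty$ and $N_i-1\leqslant\nu_i\leqslant N_i$ for large $i$. If $n\in\{7,8\}$, then $\nu_i=N_i-1$ for large $i$.
\end{enumerate}
\end{theo}

By \cite{GH}, the generalised Schwarzschild--Tangherlini spacetime with horizon $g$ is unstable as soon as a TT eigenvalue lies below $4-(5-d)^2/4$. This threshold is non-negative for $5\leqslant d\leqslant9$, so Theorem \ref{thmNeg} has the following consequence.

\begin{coro}
Every B\"ohm metric on $S^{k+1}\times S^l$ or $S^{k+l+1}$ gives an unstable generalised Schwarzschild--Tangherlini spacetime.
\end{coro}

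\rem{Theorem \ref{thmNeg} also shows that the metrics of \cite{NW,BH,wang,huang} are unstable as Einstein metrics. It does not decide the stability of their black holes, because the threshold is negative for $d\geqslant10$. We also leave open whether $\nu\geqslant N-1$ holds for every metric when $5\leqslant n\leqslant8$, and which of the two values occurs for large $i$ when $n\leqslant6$.}

\section{A negative mode built from the Weyl tensor}\label{secWeyl}

We prove Theorem \ref{thmNeg}. It was argued in \cite{GHP} that large Weyl curvature should produce negative modes in which one sphere inflates at the expense of the other. A different test tensor made from curvature, the Ricci variation, appears in \cite{BHM}.

Let $T$ be invariant and traceless. It is determined by $\chi_1=\phi-a$ and $\chi_2=a-\psi$. With $u=\phi-\psi=\chi_1+\chi_2$, we have
$$a=\frac{l\chi_2-k\chi_1}d,\qquad |T|^2=\frac dna^2+\frac{kl}nu^2 .$$
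By Theorem \ref{formula},
$$Q(T)=\int\frac dna'^2+\frac{kl}nu'^2-2kx'\chi_1^2-2ly'\chi_2^2-2klxy\,u^2 .$$
Integrating the terms in $x'$ and $y'$ by parts gives
\begin{equation}\label{Qinv}
Q(T)=\int\frac dna'^2+\frac{kl}nu'^2+4kx\chi_1\chi_1'+4ly\chi_2\chi_2'+2(kx\chi_1-ly\chi_2)^2 .
\end{equation}

\begin{prop}\label{weyl}
The traceless invariant tensor $T_W$ defined by $\chi_1=lq$ and $\chi_2=kp$ is smooth, and
$$Q(T_W)=-kl\int\Big(nE'^2+2(l-k)E's'+kl\,\frac{n+2}{n+1}\,s'^2\Big).$$
\end{prop}

\begin{proof}
Smoothness holds because $q=0$ where $f=0$ and $p=0$ where $h=0$. We have $u=nE$ and $a=-klns/d$. So the first two terms of (\ref{Qinv}) add up to $kl(\frac{kln}ds'^2+nE'^2)$. By (\ref{Es}), $2xq=-(E'+s')$ and $2yp=-(E'-s')$. The next two terms therefore add up to
$$-2kl\big[l(E'+s')(E'+ks')+k(E'-s')(E'-ls')\big]=-2kl\big[nE'^2+(l-k)E's'+2kls'^2\big].$$
The last term is $2k^2l^2s'^2$. Summing gives the formula.
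\end{proof}

\begin{proof}[Proof of Theorem \ref{thmNeg}]
Since $(l-k)^2<n^2\leqslant nkl$, the integrand in Proposition \ref{weyl} is a positive definite form in $(E',s')$. Hence $Q(T_W)<0$ unless $xq\equiv yp\equiv0$. In that case $p$ and $q$ are constant by (\ref{bianchi}), and $q=q(0)=0$. Then either $p=0$ and $g$ is round, or $y\equiv0$ and $g$ is the product metric.

Thus $Q(T_W)<0$, and $\Delta_L$ has a negative eigenvalue on invariant traceless tensors. The eigentensor is TT by Lemma \ref{TT}.
\end{proof}

\section{Counting the invariant modes}\label{secCount}

We prove Theorem \ref{thmCount}. A similar relation between oscillations and negative modes was observed numerically for gravitational bounces by Lavrelashvili \cite{lav}. Set
$$\hat z=z'+\kappa z,\qquad F=z'+Hz,\qquad P=(n-1)(1+2\kappa^2)-d\eps z^2+\frac{2(l-k)}nF .$$
We describe an invariant traceless tensor by $A=\frac dna$ and $u=\phi-\psi$, so that $|T|^2=\frac ndA^2+n\eps u^2$, and we put $v=u'-zA$. The next lemma is proved in Appendix \ref{app}.

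\begin{lem}\label{reduce}
We have $\Delta(\rho z)=P\rho z$. The tensor $T$ is transverse if and only if
\begin{equation}\label{trans}
A'+d\kappa A=d\eps zu .
\end{equation}
In that case, the $A$- and $u$-components of $(\Delta_L-d)T$ are
\begin{equation}\label{comp}
-d\eps(zv-\hat zu)\qquad\text{and}\qquad -v'-Hv+\hat zA-Pu .
\end{equation}
\end{lem}

The function $z$ has a simple pole at each end, and its zeros are simple by the lemma. We denote them by $t_1<\dots<t_N$. If (\ref{trans}) holds and $zv=\hat zu$, then $u$ vanishes at each $t_j$, and differentiation gives
\begin{equation}\label{mono}
\Big(\frac{\rho^nAu}z\Big)'=\rho^n(A^2+d\eps u^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmCount}]
\textit{Upper bound.} Let $T$ be an invariant TT tensor with $u(t_1)=\dots=u(t_N)=0$. Then $u/z$ is smooth, so (\ref{hardy}) remains valid for $w=\rho z$ and $\varphi=u$. Together with (\ref{comp}), it gives
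$$Q(T)-d\int|T|^2=n\eps\int\big(v^2+2\hat zAu-Pu^2\big)=n\eps\int\Big(v-\frac{\hat z}zu\Big)^2 .$$
If this vanishes, integrating (\ref{mono}) over $(0,\Tm)$ shows that $T=0$. So $Q(T)>d\int|T|^2$ for all non-zero $T$ in a subspace of codimension at most $N$, and at most $N$ eigenvalues lie in $(-\infty,d]$. By (\ref{comp}), an eigentensor with eigenvalue $d$ would belong to this subspace. Hence $d$ is not an eigenvalue.

\textit{Lower bound.} Let $\varphi_-(t)$ and $\varphi_+(t)$ be the solutions of $\Delta\varphi=d\cdot\varphi$ that are smooth and equal to $1$ at $t=0$ and $t=\Tm$ respectively. Away from the opposite end, the tensors $T_\pm=\nabla^2\varphi_\pm+\varphi_\pm g$ are smooth and TT, and they satisfy $\Delta_LT_\pm=dT_\pm$. Their $u$-components are $z\varphi_\pm'$. By (\ref{mono}),
$$A_-\varphi_-'>0>A_+\varphi_+'\qquad\text{on }(0,\Tm).$$
Define $T_j=T_-/A_-(t_j)$ on $[0,t_j]$ and $T_j=T_+/A_+(t_j)$ on $[t_j,\Tm]$. This tensor is Lipschitz, because $u_\pm(t_j)=0$. The derivative of its $u$-component jumps at $t_j$ and nowhere else. Hence $T_1,\dots,T_N$ are linearly independent.

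Let $T$ lie in their span. Integrating by parts between consecutive zeros of $z$ expresses $Q(T)-d\int|T|^2$ through the jumps of $\frac ndAA'+n\eps uu'$ at the points $t_j$. These jumps vanish, since $u(t_j)=0$ and $A'$ is continuous by (\ref{trans}). By the min-max theorem, $\Delta_L$ has at least $N$ eigenvalues in $(-\infty,d]$ on invariant traceless tensors. The eigentensors are TT by Lemma \ref{TT}.
\end{proof}

\section{Non-invariant modes}\label{secNoninv}

In this section $n\leqslant8$, and we prove Theorem \ref{thmInv}. The group $O(k+1)\times O(l+1)$ acts by isometries, so each eigenspace is a sum of irreducible representations $\pi_1\otimes\pi_2$. Write $\mathcal H_m$ for the spherical harmonics of degree $m$. It suffices to show that only $\mathcal H_0\otimes\mathcal H_0$ can occur for a negative eigenvalue. This follows from the next two propositions and their versions with the spheres exchanged.

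\begin{prop}
If $T$ is traceless and of type $\pi_1\notin\{\mathcal H_0,\mathcal H_1\}$ under $O(k+1)$, then $Q(T)\geqslant0$.
\end{prop}

\begin{proof}
On the principal orbits, we split $T$ orthogonally as
$$T=(a\,dt^2+\phi f^2g^k+\psi h^2g^l)+\sigma_1+\sigma_2+T_{\rm mix}.$$
Here $\sigma_1,\sigma_2$ are traceless tensors on the two spheres, $T_{\rm mix}$ collects the off-diagonal blocks, and $a,\phi,\psi$ may now depend on all variables. The splitting is parallel along $\partial_t$. The first summand has squared norm $\Psi^2+b^2$, where
$$\Psi=\sqrt{\tfrac{ld}{k+1}}\,\psi,\qquad b=\sqrt{\tfrac k{k+1}}\,(a-\phi).$$

\textit{Curvature term.} In an adapted orthonormal frame, with sectional curvatures $K_{AB}$,
$$\langle\mathfrak RT,T\rangle=\sum_{A\neq B}\Big(K_{AB}(T_{AA}-T_{BB})^2+2(n+K_{AB})T_{AB}^2\Big).$$
By (\ref{sec}) and $p,q\geqslant0$, it follows that
\begin{equation}\label{curv}
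\langle\mathfrak RT,T\rangle\geqslant-2dxy(\Psi^2+b^2)+2(k+1)pb^2+2(d+W_1)|\sigma_1|^2+2(n-xy)|T_{\rm mix}|^2 .
\end{equation}

\textit{Radial derivatives.} We apply (\ref{hardy}) to the components of $T_{\rm mix}$ with $w=(fh)^{-1}$, to $b$ with $w=f^{1-k}$, and to $\Psi$ with $w=U$. The last weight is admissible, because $U>0$ on $(0,\Tm)$ and $U'/U=-2xq/U$ with $q/U$ bounded. The three values of $\Delta w/w$ are
\begin{gather*}
(k-2)x^2+(l-2)y^2+nxy-p-q\ \geqslant\ \tfrac n2E-n,\\
(k-1)^2W_1-(k-1)(l+1),\qquad\qquad 2nxy-\frac{2pq}U-\frac{4x^2q}U .
\end{gather*}
The total coefficient of $|T_{\rm mix}|^2$ is thus at least $(\frac n2-2)E+n+2>0$. If $\pi_1$ is not a space of spherical harmonics, then $\Psi=b=0$ and we are done. So assume $\pi_1=\mathcal H_m$ with $m\geqslant2$. The corresponding eigenvalue $\lambda_m$ on the unit sphere is at least $2(k+1)$.

\textit{Derivatives along $S^k$.} Let $D$ be the connection of the unit sphere $S^k$, and let $\vartheta$ be the $1$-form on it with orthonormal components $T(\partial_t,e_j)$. In $\sum_{j=1}^k|\nabla_{e_j}T|^2$ we keep only the $\Psi$-component, the $b$-component, and the symmetric traceless part of $(\nabla_{e_j}T)(\partial_t,e_{j'})$. This gives
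$$f^2\sum_{j=1}^k|\nabla_{e_j}T|^2\geqslant|D\Psi|^2+\Big|Db-2\sqrt{\tfrac{k+1}k}\,f'\vartheta\Big|^2+2\big|(D\vartheta)^\circ-f'\sigma_1\big|^2,$$
where $\circ$ denotes the symmetric traceless part. For any vectors $B,C$,
$$|B-f'C|^2-(1-f'^2)(|B|^2-|C|^2)=|f'B-C|^2\geqslant0 .$$
We apply this to half of the second term and to the whole third term. On each sphere, $\vartheta$ is the differential of a harmonic of degree $m$, so
$$\int_{S^k}|(D\vartheta)^\circ|^2=\frac{(k-1)(\lambda_m-k)}k\int_{S^k}|\vartheta|^2\geqslant\frac{k+1}k\int_{S^k}|\vartheta|^2 .$$
The terms in $\vartheta$ therefore have a non-negative sum, and
\begin{equation}\label{ang}
\int\sum_{j=1}^k|\nabla_{e_j}T|^2\geqslant\int2(k+1)(x^2+1+W_1)\Psi^2+(1+W_1)\big((k+1)b^2-2|\sigma_1|^2\big).
\end{equation}

\textit{Conclusion.} We add (\ref{curv}), (\ref{ang}) and the radial terms. The coefficient of $|\sigma_1|^2$ is $2n$. The coefficient of $\Psi^2$ is
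$$\Big(2(k+1)-\frac{4q}U\Big)x^2+2(k+2)+2\Big((k+1)W_1-E-\frac{pq}U\Big).$$
From $nU=(k-1)p+(l+1)q$ we get
$$\frac qU\leqslant\frac n{l+1}\leqslant\frac{k+1}2,\qquad E\leqslant\frac{kU}{k-1},\qquad pq\leqslant\frac{n^2U^2}{4(k-1)(l+1)}.$$
So the first bracket is non-negative. The second is at least $\frac U{k-1}\big((k+1)l-k-\frac{n^2}{12}\big)$, which is non-negative because $(k+1)l-k\geqslant n$. Finally, the coefficient of $b^2$ is
$$\big[k+1+2d-(k-1)(l+1)\big]+\big[(k^2-k+2)W_1+2(k+1)p-2dE\big].$$
The first bracket is positive, as $(k-1)(l+1)\leqslant n^2/4\leqslant2n$. Since $dE\leqslant(1+\frac k3)((k-1)W_1+p)$, the second is at least $\frac13(k-3)(k-4)W_1\geqslant0$.
\end{proof}

For harmonics of degree one these estimates are too weak, and we use the Einstein--Hilbert action instead. The metric $g$ is a critical point of $\mathcal S(g)=\int(\operatorname{scal}_g-n(n-1))\,dV_g$. For a TT tensor $T$, a vector field $X$ and a function $\varphi$, the Hessian is (see \cite{besse}, Chapter 4)
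\begin{equation}\label{hess}
\mathcal S''(T+\mathcal L_Xg+2\varphi g)=-\frac12\Big(Q(T)-2n\int|T|^2\Big)+2n(n-1)\int\big(|\nabla\varphi|^2-d\cdot\varphi^2\big).
\end{equation}

\begin{lem}\label{adm}
Let $\tilde T$ be a smooth symmetric $2$-tensor whose restriction to every principal orbit vanishes. Let $\dot H$ be the first variation of the mean curvature of these orbits along $g_\delta=g+\delta\tilde T$. If $\dot H=0$, then $\mathcal S''(\tilde T)\leqslant0$.
\end{lem}

\begin{proof}
Let $K_\delta$ be the second fundamental form of the orbits and $L_\delta=1/|dt|_{g_\delta}$. Let $\mathcal G(K)=(\operatorname{tr}K)^2-|K|^2$. The metric of an orbit does not depend on $\delta$, and its scalar curvature is $n(n-1)+\mathcal G(K_0)$ by the Gauss equation. The scalar curvature of $g_\delta$ equals this quantity plus $\mathcal G(K_\delta)$ plus a divergence. The flux of that divergence through an orbit is a multiple of its total mean curvature, which tends to $0$ at the ends. Hence
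$$\mathcal S(g_\delta)=\int L_\delta\big(\mathcal G(K_0)+\mathcal G(K_\delta)\big)=\int L_\delta\,\mathcal G(K_\delta-K_0)+2\int\mathcal G(K_0,L_\delta K_\delta).$$
On each orbit, $K_0$ is parallel and $L_\delta K_\delta-K_0$ is a Lie derivative of the induced metric. So the last integral does not depend on $\delta$. Near an end $K_\delta-K_0=O(\delta/t)$, and $t^{-2}$ is integrable on $M$. Therefore $\mathcal S''(\tilde T)=2\int(\dot H^2-|\dot K|^2)\leqslant0$.
\end{proof}

\begin{prop}
A TT eigenvalue of type $\mathcal H_1\otimes\mathcal H_0$ or $\mathcal H_1\otimes\mathcal H_1$ is at least $2n$.
\end{prop}

\begin{proof}
Let $Y_1,Y_2$ be coordinate functions on the two spheres. Put $Y=Y_1$ in the first case and $Y=Y_1Y_2$ in the second. There is an eigentensor of the form
$$T=Y(a\,dt^2+\phi f^2g^k+\psi h^2g^l)+dt\odot(\xi\,D^kY+\zeta\,D^lY)+\omega\,dY_1\odot dY_2 .$$
Here $B\odot C=B\otimes C+C\otimes B$, the coefficients depend only on $t$, and $D^k,D^l$ denote the differentials (or gradients) on the unit spheres. In the first case $\zeta=\omega=0$. We look for
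$$\tilde T=T+\mathcal L_Xg+2\gamma Yg,\qquad X=\tau Y\partial_t+X_1D^kY+X_2D^lY,$$
satisfying the hypotheses of Lemma \ref{adm}, with $X$ and $\gamma Y$ smooth on $M$. This will prove the proposition. Indeed, $\gamma Y$ has mean zero, so the last term of (\ref{hess}) is non-negative by Lichnerowicz's eigenvalue estimate.

\textit{Reduction to one equation.} The restriction of $\tilde T$ to the orbits vanishes if
$$X_1=x\tau+\gamma+\tfrac12\phi,\qquad X_2=y\tau+\gamma+\tfrac12\psi,$$
together with $X_2=0$ in the first case and $f^2X_1+h^2X_2+\omega=0$ in the second. For any function $\tau(t)$, these equations determine $X_1$, $X_2$ and $\gamma=\gamma_0-\eta\tau$, where respectively
$$\eta=y,\quad\gamma_0=-\frac\psi2\qquad\text{or}\qquad\eta=\frac{ff'+hh'}{f^2+h^2},\quad\gamma_0=-\frac{f^2\phi+h^2\psi+2\omega}{2(f^2+h^2)}.$$
The remaining coefficients of $\tilde T$ are $\tilde a=a+2\tau'+2\gamma$, $\tilde\xi=\xi+\tau+f^2X_1'$ and, in the second case only, $\tilde\zeta=\zeta+\tau+h^2X_2'$. Therefore
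\begin{equation}\label{Hdot}
\frac{\dot H}Y=-\frac H2\tilde a+\frac k{f^2}\tilde\xi+\frac l{h^2}\tilde\zeta=-n\eta\tau'+(\lambda_Y+H'+H\eta-n\eta')\tau+J .
\end{equation}
Here $J$ does not involve $\tau$, and $\lambda_Y$ is $k/f^2$ or $k/f^2+l/h^2$ respectively.

\textit{Solution in the interior.} By Proposition \ref{sign}, $\eta$ has at most one zero $t_0\in(0,\Tm)$, and $\eta'(t_0)<0$. At that point $\lambda_Y+H'\geqslant0$. Indeed, in the first case it equals $kW_1-l\geqslant l(E-1)=0$, and in the second it equals $kW_1+lW_2$. Near $t_0$, the equation $\dot H=0$ thus has the form $(t-t_0)\tau'+c(t)\tau=J_1(t)$ with $c(t_0)>0$. After a smooth integrating factor makes $c$ constant, it has the smooth solution $\int_0^1\theta^{c-1}J_1(t_0+\theta(t-t_0))\,d\theta$. So $\dot H=0$ has a smooth solution $\tau$ on $(0,\Tm)$.

\textit{An end where $Y$ has degree one on the collapsing sphere.} Say $f(0)=0$. Use Cartesian coordinates $w$ on $\mathbb R^{k+1}$, with $t=|w|$ and $w_1=tY_1$. The smooth functions, $1$-forms and symmetric tensors on $\mathbb R^{k+1}$ associated with $Y_1$ are generated, over smooth even functions of $t$, by
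$$w_1;\qquad dw_1,\ \ w_1t\,dt;\qquad w_1|dw|^2,\ \ dw_1\odot t\,dt,\ \ w_1(t\,dt)^2$$
(see \cite{EW}, Section 1). In particular, $\phi,\psi,\gamma_0$ are odd. For \textit{any} smooth even $\tau$, the functions $\gamma$, $X_2$ and $X_1-\tau/t$ are then smooth and odd. So $X$, $\gamma Y$ and $\tilde T$ are smooth.

As $\tilde T$ vanishes on the orbits, the generators $dw_1$ and $w_1|dw|^2$ do not occur in it. Hence $\tilde a=2Ct+O(t^3)$, $\tilde\xi=Ct^2+O(t^4)$ and $\tilde\zeta=O(t^2)$ for a constant $C$. It follows that (\ref{Hdot}) is smooth, even and $O(t^2)$. We use this for $\tau=0$ and $\tau=1$, and divide by $\eta$, which is odd with a simple zero. The equation $\dot H=0$ becomes $\tau'=c_1\tau+c_2$, with $c_1,c_2$ smooth and odd. All its solutions are smooth and even, as required.

\textit{An end where $Y$ has degree zero on the collapsing sphere.} This happens in the first case, with $h(0)=0$. If $y\tau$ is smooth and even, then $\tau$ is odd and $\gamma,X_1$ are even, so $X$, $\gamma Y$ and $\tilde T$ are smooth. Then $\tilde a$ is even and $O(t^2)$, and $\tilde\xi$ is odd. So (\ref{Hdot}) is smooth and odd. Using this for $y\tau=0$ and $y\tau=1$, we see that $\dot H=0$ reads $(y\tau)'=c_1y\tau+c_2$, with $c_1,c_2$ smooth and odd. Again every solution has the required regularity.
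\end{proof}

\section{Comparison with the cone metric}\label{secCone}

We keep $n\leqslant8$ and prove Theorem \ref{thmIndex}. By Theorems \ref{thmCount} and \ref{thmInv}, $\nu$ is the number of negative terms among $\mu_1,\dots,\mu_N$. We therefore have to count those lying in $[0,d)$.

Let $T$ be an invariant TT eigentensor with eigenvalue $d-\lambda$, where $\lambda>0$. By Lemma \ref{reduce}, $(u,v)$ solves a linear system that is regular on $(0,\Tm)$:
\begin{equation}\label{sys}
u'=v+zA,\qquad v'=-Hv+\hat zA+(\lambda-P)u,\qquad A=\frac{d\eps}\lambda(zv-\hat zu).
\end{equation}
As in \cite{verger}, let $\beta=\frac{n-1}2$ and $\alpha=\frac12\sqrt{(n-1)(9-n)}$, so that $\alpha^2+\beta^2=2(n-1)$. We also set
$$r=\sqrt{1+\kappa^2},\qquad c_0=\frac{(n-1)(n-3)}4\in(0,d),\qquad\mathcal E=\frac{2(l-k)}nF-\frac{n+3}2\eps z^2 .$$
Define continuous Pr\"ufer angles $\Theta,\Theta_0$ and amplitudes $R,Z>0$ by
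$$(u,\,v+\beta\kappa u)=R(\cos\Theta,-\alpha r\sin\Theta),\qquad(z,\,\hat z+\beta\kappa z)=Z(\cos\Theta_0,-\alpha r\sin\Theta_0).$$
The angle $\Theta_0$ measures the winding of $g$ around the cone solution, which underlies the constructions in \cite{bohm,NW}. With $\Phi=\Theta_0-\Theta$, we have (see Appendix \ref{app})
\begin{equation}\label{prufer}
\Theta'=\alpha r+\frac{c_0+\mathcal E}{\alpha r}\cos^2\Theta+\frac{\kappa\eps z^2}{2r^2}\sin2\Theta-\frac\lambda{\alpha r}\cos^2\Theta+\frac{d\eps}\lambda\alpha rZ^2\sin^2\Phi .
\end{equation}
The angle $\Theta_0$ satisfies the same equation without the last two terms. The right-hand side of (\ref{prufer}) is non-increasing in $\lambda$.

\begin{lem}\label{sturm}
The eigenvalues $\mu_1,\dots,\mu_N$ are simple. For the eigenvalue $\mu_{N+1-j}$, the angles can be chosen so that $\Phi(0)=0$, $\Phi(\Tm)=j\pi$ and $0\leqslant\Phi\leqslant j\pi$.
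\end{lem}

\begin{proof}
Near $t=0$, (\ref{trans}) and (\ref{sys}) give
$$t\begin{pmatrix}A\\u\end{pmatrix}'=\left[\begin{pmatrix}-dk/n&d\eps\\1&-l/n\end{pmatrix}+O(t)\right]\begin{pmatrix}A\\u\end{pmatrix}.$$
The constant matrix has eigenvalues $0$ and $-(k+1)$, so no non-zero solution tends to $0$. The same holds at $\Tm$. By smoothness, $A=\frac lnu\neq0$ at an end where $f=0$, and $A=-\frac knu\ne0$ at an end where $h=0$. Now $\tan\Theta_0$ has finite limits at both ends, and
$$\tan\Theta_0-\tan\Theta=\frac{\lambda A}{d\eps\alpha rzu}$$
tends to $0^+$ at $0$ and to $0^-$ at $\Tm$. Normalise $u(0)>0$ and $\Theta(0)=\Theta_0(0)\in(-\frac\pi2,\frac\pi2)$. Then $\Phi>0$ near $0$, and $\Phi$ tends to some $m\pi$ from below at $\Tm$.

Each translate of $\Theta_0$ by a multiple of $\pi$ is a supersolution of (\ref{prufer}). So once $\Phi$ exceeds a multiple of $\pi$, it stays above it. Hence $m\geqslant1$ and $0\leqslant\Phi\leqslant m\pi$. Both angles cross $\frac\pi2+\pi\mathbb Z$ only upwards, and $\Theta_0$ does so $N$ times. Hence $m\leqslant N$.

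For two eigentensors with $\lambda_1\leqslant\lambda_2$, the function $w=\rho^n(u_1v_2-u_2v_1)$ has the sign of $\sin(\Theta_1-\Theta_2)$ and vanishes at both ends. By (\ref{sys}),
$$w'=(\lambda_2-\lambda_1)\rho^n\Big(u_1u_2+\frac{A_1A_2}{d\eps}\Big).$$
If $\lambda_1=\lambda_2$, then $w=0$, which proves simplicity. If $\lambda_1<\lambda_2$, then $\Theta_1>\Theta_2$ near $0$, hence on $(0,\Tm)$ by comparison. If moreover $m_1=m_2$, we would have $w>0$ and $w'>0$ near $\Tm$, which is impossible. So $m$ is strictly increasing in $\lambda$. As there are $N$ eigenvalues, it takes the values $1,\dots,N$ in order.
\end{proof}

The next estimate is uniform over all the metrics. The last term of (\ref{prufer}) absorbs the deviation from the cone.

\begin{lem}\label{unif}
If $\lambda\leqslant d$, then $\Phi'\leqslant-20\,(\kappa/r)'$. If $n=4$, the constant $20$ can be replaced by $5/\alpha<\pi$.
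\end{lem}

\begin{proof}
We have $|z|\leqslant Z$ and $|F|=Z|\beta\kappa\cos\Theta_0-\alpha r\sin\Theta_0|\leqslant\sqrt{2(n-1)}\,rZ$. Also,
$$c_0\cos^2\Theta_0+(\lambda-c_0)\cos^2\Theta\leqslant d,$$
and both $|\cos^2\Theta_0-\cos^2\Theta|$ and $\frac12|\sin2\Theta_0-\sin2\Theta|$ are at most $|\sin\Phi|$. Put $S=\sqrt\eps\,\alpha rZ|\sin\Phi|$. Subtracting the equations for the two angles gives
$$\alpha r\Phi'\leqslant d+\Big(C_1+C_2\frac{\sqrt\eps|z|}r\Big)S-S^2\leqslant d+\frac14\Big(C_1+C_2\frac{\sqrt\eps|z|}r\Big)^2,$$
where, using $\alpha\geqslant\sqrt7/2$,
$$C_1^2=\frac{32(l-k)^2}{(9-n)kl}<42.7,\qquad C_2^2=\Big(1+\frac{n+3}{2\alpha}\Big)^2<26.7 .$$
By the Cauchy--Schwarz inequality, $\alpha r\Phi'\leqslant26.4\,(1+\eps z^2/r^2)$. By (\ref{ein}), $-(\kappa/r)'=(1+\eps z^2/r^2)/r$. Since $26.4/\alpha<20$, the first claim follows. If $n=4$, then $C_1=0$ and $C_2^2/4<5=d$, so $26.4$ can be replaced by $5$.
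\end{proof}

On the cone, $z=0$ and $r=1/\sin t$, and the angle equations take the form
\begin{equation}\label{cone}
\theta'=\frac\alpha{\sin t}+\frac c\alpha\sin t\cos^2\theta .
\end{equation}
For a solution, we set $I(\theta)=\frac c\alpha\int_0^\pi\sin t\cos^2\theta\,dt$. This number lies between $0$ and $2c/\alpha$.

\begin{lem}\label{phase}
Let $\theta_0$ and $\theta$ solve (\ref{cone}) with $c=c_0$ and $c=c_0-d$ respectively. Then $I(\theta_0)-I(\theta)<2\pi$. If $n\in\{7,8\}$, then also $I(\theta_0)-I(\theta)>\pi$.
\end{lem}

\begin{proof}
We use the classical Darboux transformation of the P\"oschl--Teller potential. In the variable $\xi=\ln\tan(t/2)$, a solution of (\ref{cone}) is the angle defined by $(w,w_\xi)\parallel(\cos\theta,-\alpha\sin\theta)$, where
$$w_{\xi\xi}+(\alpha^2+c\sech^2\xi)w=0 .$$
If $c=b(b+1)$, then $\tilde w=w_\xi+b\tanh(\xi)\,w$ solves this equation with $c=b(b-1)$. Moreover,
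$$w_\xi\tilde w-w\tilde w_\xi=w_\xi^2+(\alpha^2+b^2\sech^2\xi)w^2>0 .$$
So the angle of $\tilde w$ minus that of $w$ stays in $(0,\pi)$. It tends to $\frac\pi2\mp\arctan\frac b\alpha$ as $\xi\to\pm\infty$. Thus the transformation lowers $I$ by $2\arctan(b/\alpha)$.

We apply this twice to $\theta_0$, starting from $b=\frac{n-3}2$. We obtain $I(\theta_0)=2\gamma+I(\theta_2)$, where $\theta_2$ solves (\ref{cone}) with $c=c_2$, and
$$\gamma=\arctan\frac{n-3}{2\alpha}+\arctan\frac{n-5}{2\alpha},\qquad c_2=\frac{(n-5)(n-7)}4 .$$
Hence $I(\theta_0)-I(\theta)\leqslant2B$, with $B=\gamma+(\max(c_2,0)+d-c_0)/\alpha$. The values are as follows, with the last two rows rounded.
$$\begin{array}{c|ccccc}
n&4&5&6&7&8\\\hline
2\alpha&\sqrt{15}&4&\sqrt{15}&\sqrt{12}&\sqrt7\\
c_2&3/4&0&-1/4&0&3/4\\
d-c_0&17/4&4&13/4&2&1/4\\
\gamma&0&0.46&0.91&1.38&1.93\\
B&2.58&2.46&2.59&2.54&2.69
\end{array}$$
In every case $B<\pi$. For $n=8$, we also get $I(\theta_0)-I(\theta)\geqslant2\gamma>\pi$. For $n=7$, equation (\ref{cone}) gives
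$$\sqrt3\sin t\cos2\theta=\tfrac12\sin^2t\,(\sin2\theta)'+\tfrac2{\sqrt3}\sin^3t\cos^2\theta\cos2\theta .$$
We integrate by parts and use $\cos^2\theta\cos2\theta\geqslant-\frac18$. This yields
$$\int_0^\pi\sin t\cos2\theta\,dt\geqslant-\frac1{\sqrt3}-\frac19>-1 .$$
So $-I(\theta)>1/\sqrt3$, and $I(\theta_0)-I(\theta)>2\gamma+1/\sqrt3>\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIndex}]
1. We already know that $\nu\leqslant N$. The function $\kappa/r$ decreases from $1$ to $-1$. If $\mu_{N+1-j}\geqslant0$, Lemmas \ref{sturm} and \ref{unif} therefore give $j\pi\leqslant40$, so $j\leqslant12$. For $n=4$, they give $j=1$.

2. By Theorem \ref{conv}, $r\to1/\sin t$ and $z,\mathcal E,Z\to0$ locally uniformly on $(0,\pi)$. Since $\alpha/\sin t$ is not integrable, the total increase of $\Theta_0$ tends to infinity, and so does $N_i$.

Fix $j\in\{1,2\}$ and consider the eigenvalue $\mu_{N_i+1-j}$ of $g_i$, with its function $\Phi_i$. Let $\bar\Theta$ solve (\ref{prufer}) with $\lambda=d$ and $\bar\Theta(\pi/2)=\Theta(\pi/2)$, and put $\bar\Phi_i=\Theta_0-\bar\Theta$. Note that $\bar\Phi_i(\pi/2)\in[0,2\pi]$. We subtract a common multiple of $\pi$ from both angles. Any subsequence then has a further subsequence along which $(\Theta_0,\bar\Theta)$ converges locally uniformly to a pair $(\theta_0,\theta)$ as in Lemma \ref{phase}. The total increment of $\theta_0-\theta$ over $(0,\pi)$ is $I(\theta_0)-I(\theta)$.

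Suppose that $\mu_{N_i-1}\geqslant0$ for infinitely many $i$, and take $j=2$. Then $\lambda\leqslant d$. By comparison and Lemma \ref{unif},
$$\bar\Phi_i\leqslant\Phi_i\leqslant20\Big(1-\frac\kappa r\Big)\ \text{ for }t\leqslant\frac\pi2,\qquad\bar\Phi_i\geqslant\Phi_i\geqslant2\pi-20\Big(1+\frac\kappa r\Big)\ \text{ for }t\geqslant\frac\pi2 .$$
Since $\kappa/r\to\cos t$, we get $I(\theta_0)-I(\theta)\geqslant2\pi$, contradicting Lemma \ref{phase}. So $\nu_i\geqslant N_i-1$ for large $i$.

Finally, let $n\in\{7,8\}$. Suppose that $\mu_{N_i}<0$ for infinitely many $i$, and take $j=1$. Now $\lambda>d$, so the comparison is reversed: $\bar\Phi_i\geqslant\Phi_i\geqslant0$ for $t\leqslant\pi/2$, and $\bar\Phi_i\leqslant\Phi_i\leqslant\pi$ for $t\geqslant\pi/2$. Hence $I(\theta_0)-I(\theta)\leqslant\pi$, again contradicting Lemma \ref{phase}. So $\nu_i=N_i-1$ for large $i$.
\end{proof}

\appendix

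\section{Calculation of the reduced system}\label{app}

\begin{proof}[Proof of Lemma \ref{reduce}]
Put $r_1=(k-1)/f^2$, $r_2=(l-1)/h^2$ and $\Gamma=(lr_1+kr_2)/n$. By (\ref{ein}),
$$F=r_1-r_2,\qquad\frac{kr_1+lr_2}n=(n-1)(1+\kappa^2)-\eps z^2 .$$
Hence $P=2\Gamma-(n-1)(1+\eps z^2)$. Since $x=\kappa+\frac lnz$ and $y=\kappa-\frac knz$, we have $F'=-2\kappa F-2\Gamma z$. Differentiating $\hat z=F-(n-1)\kappa z$ then gives $\hat z'+d\kappa\hat z=-Pz$. As $(\rho z)'=\rho\hat z$, this is $\Delta(\rho z)=P\rho z$.

For a traceless tensor, $a-\phi=A-\frac lnu$ and $a-\psi=A+\frac knu$. Theorem \ref{formula} then gives (\ref{trans}). It also shows that the $A$- and $u$-components of $\Delta_LT$ are
$$-A''-HA'-2d\kappa'A+2d\eps z'u,\qquad-u''-Hu'+2z'A-\Big(\frac2n(lx'+ky')+2nxy\Big)u .$$
By (\ref{ein}) and $H(lx+ky)-n^2xy=klz^2$, the last bracket equals
$$2\Gamma-2n-2n\eps z^2=P-d-d\eps z^2 .$$
If (\ref{trans}) holds, then
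\begin{align*}
A''+HA'&=d(\kappa^2-\kappa')A+d\eps(z'u+zu'-\kappa zu),\\
u''+Hu'&=v'+Hv+(z'-\kappa z)A+d\eps z^2u .
\end{align*}
Substituting these and using $\kappa'+\kappa^2=-1-\eps z^2$ gives (\ref{comp}).
\end{proof}

\begin{proof}[Proof of (\ref{prufer})]
Where $u\neq0$, system (\ref{sys}) shows that $w=-v/u$ satisfies
$$w'=w^2-Hw+P-\lambda+\frac{d\eps}\lambda\frac{(zv-\hat zu)^2}{u^2}.$$
We have $zv-\hat zu=\alpha rRZ\sin\Phi$. So $X=w-\beta\kappa=\alpha r\tan\Theta$ satisfies
$$X'=X^2-\kappa X+\alpha^2r^2+c_0+\mathcal E-\lambda+\frac{d\eps}\lambda\,\frac{\alpha^2r^2Z^2\sin^2\Phi}{\cos^2\Theta}.$$
Since $r'/r=-\kappa-\kappa\eps z^2/r^2$, this is (\ref{prufer}). The zeros of $u$ are simple by (\ref{sys}), so the equation holds everywhere by continuity. The pair $(\rho z,\rho\hat z)$ solves the first two equations of (\ref{sys}) with $A=0$ and $\lambda=0$, which gives the equation for $\Theta_0$.
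\end{proof}

\end{document}
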